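# Imperfect narrow escape through a patch of arbitrary shape: the large-reactivity expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean time needed by a diffusing particle to react on a small, partially reactive patch in the wall of a large domain, in two or three dimensions. For large reactivity $\kappa$, Guérin, Dolgushev, Bénichou and Voituriez obtained the first correction to this time for a segment and a disk. They also found an anomalous $\kappa^{-1/2}$ law at the edge, and conjectured that these scalings hold for all smooth patches. We prove this conjecture, identify the prefactors, and establish the expansion to all orders, with error bounds, for any finite union of smooth patches. Up to second order, all logarithms of $\kappa$ are accounted for by a uniform erosion of the patch. For the segment and the disk we reduce the whole expansion to an algebraic recursion and give three new orders in closed form. We also derive a sum rule, exact for every reactivity, which relates the reaction time from the edge to the reaction time from far away.

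## I. INTRODUCTION

How much is a diffusive search delayed when the target does not react at first contact, and how does this delay depend on the shape of the target? In the imperfect narrow escape problem, a particle with diffusion coefficient $D$ is confined in a volume $V$ of dimension $d=2$ or $3$. The wall is reflecting, except on a small patch $S$ of reactivity $\kappa$. We set $D=1$. For large $V$, the mean reaction time from a distance $r$ much larger than the patch is [1]

$$
\frac{\langle T\rangle}{V}\simeq
\begin{cases}
\frac1\pi\ln r+C_\infty & (d=2),\\[2pt]
-\frac1{2\pi r}+C_\infty & (d=3).
\end{cases}\tag{1}
$$

In 3D, $1/(2\pi C_\infty)$ is the reactive capacitance of the patch. It is the basic local input of recent narrow escape and Berg–Purcell expansions [2,3].

Guérin *et al.* [1] calculated $C_\infty$ through order $1/\kappa$ for a segment and a disk, by formal matching. They showed that the time from the edge scales as $\kappa^{-1/2}$, and expected the same scalings for other smooth shapes. The first logarithmic correction has also been studied for microelectrodes [4–6] and, in an equivalent form, for the rectangular wing [7], and we claim no priority for it. For general shapes in 3D, Grebenkov and Maurette [8] obtained bounds, numerical results and an interpolation formula. The rigorous expansions that we know of are two-dimensional. Costabel and Dauge [9] constructed an expansion to all orders near a planar Robin–Neumann junction. Gravina and Leoni [10] expanded the corresponding energy through order $1/\kappa$, with a constant defined by an auxiliary variational problem.

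Here we obtain the complete expansion for curved edges in 3D, together with explicit coefficients in both dimensions. The patch $S$ is any bounded open subset of the flat wall with a $C^\infty$ edge $\partial S$, and it need not be connected. In 2D it is a finite union of separated intervals, and $\oint$ denotes the sum over their end points. We fix a unit of length and write $\varepsilon=1/\kappa$ and $L=\ln\kappa$. Let $C_0$ and $\sigma_0$ be the value of $C_\infty$ and the normalized flux density for the *perfect* patch. At a small distance $t$ from a point $s$ of the edge,

$$
\sigma_0\simeq h(s)/\sqrt t,\qquad h(s)>0. \tag{2}
$$

Our first result is that, for every $N$, the constant $C_\infty$ and the mean time $\langle T\rangle_e$ from the edge point $s$ satisfy

$$
C_\infty=C_0+\sum_{n=1}^N\varepsilon^nP_n(L)+O\big((\varepsilon L)^{N+1}\big), \tag{3}
$$

$$
\frac{\langle T\rangle_e}{V}=\sqrt{\frac\pi\kappa}\,\Big[h(s)+\sum_{n=1}^N\varepsilon^nQ_n(s,L)+O\big((\varepsilon L)^{N+1}\big)\Big]. \tag{4}
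$$

Here $P_n$ and $Q_n$ are polynomials in $L$ of degree at most $n$, constructed recursively below. With $\gamma_e$ denoting Euler's constant,

$$
P_1=B(S)+A(S)\,(\ln4\kappa+\gamma_e+1), \tag{5}
$$

$$
A(S)=\oint h^2\,ds,\qquad B(S)=\lim_{\eta\to0}\Big[\int_{t>\eta}\sigma_0^2\,dS+A(S)\ln\eta\Big]. \tag{6}
$$

Moreover, let $S_\delta$ be the patch with a rim of width $\delta$ removed. Then

$$
C_\infty=C_0(S_\delta)+\frac{B(S_\delta)}{\kappa}+O(\kappa^{-2}),\qquad
\delta=\frac{\ln4\kappa+\gamma_e+1}{\pi\kappa}, \tag{7}
$$

with no logarithm in the remainder.

Our second result concerns the segment and the disk of unit radius. Define the effective radius $b$ by $C_\infty=\pi^{-1}\ln(2/b)$ in 2D and $C_\infty=1/(4b)$ in 3D, and set

$$
Y=\pi\kappa b,\qquad
\Lambda=\begin{cases}\ln(8\kappa b)+\gamma_e&(d=2),\\ \ln(2\kappa b)+\gamma_e&(d=3).\end{cases}\tag{8}
$$

We show that

$$
\pi\kappa=Y+\Lambda+1+\frac1{2Y}+\frac{k_2(\Lambda)}{Y^2}+\frac{k_3(\Lambda)}{Y^3}+O\Big(\frac{\ln Y}{Y^4}\Big), \tag{9}
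$$

where

$$
\begin{aligned}
d=2:\quad k_2&=-\frac{\pi^2\Lambda}{24}+\frac{13\pi^2}{144}-\frac14+\frac{7\zeta(3)}{24},&
k_3&=\frac{\pi^2\Lambda}{4}-\frac{17\pi^2}{36}+\frac5{24}-\frac{7\zeta(3)}4,\\
d=3:\quad k_2&=\frac{\pi^2-3}{12},&
k_3&=\frac{\pi^2\Lambda}{6}-\frac{5\pi^2}{12}+\frac5{24}-\frac{\zeta(3)}6 .
\end{aligned}\tag{10}
$$

This determines $C_\infty$ through order $\kappa^{-4}$. The edge time then follows from a relation that is exact for all $\kappa$:

$$
\Big(\frac{\langle T\rangle_e}{V}\Big)^2=\frac{1}{2\pi\kappa\,(d-1)^2\,b^{d-1}}\;\frac{\partial(\kappa b)}{\partial\kappa}. \tag{11}
$$

Section II sets up the problem and derives Eq. (11). Section III treats arbitrary shapes and proves Eqs. (3)–(7). Section IV derives Eq. (9), and Section V compares the results with common approximations. Technical steps are collected in the Appendices.

## II. FORMALISM IN THE LARGE VOLUME LIMIT

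### A. General formalism

We take as our starting point the half-space problem of Ref. [1] for $\Phi=\lim_{V\to\infty}\langle T\rangle/V$, and all our statements refer to this limit. With $\mathbf x$ the position along the wall and $z$ the distance from it,

$$
\nabla^2\Phi=0\ \ (z>0),\qquad \Phi=\varepsilon\,\partial_z\Phi\ \text{ on }S,\qquad \partial_z\Phi=0\ \text{ on the rest of the wall}. \tag{12}
$$

The behavior at infinity is given by Eq. (1). The flux density $\sigma=\kappa\Phi|_S$ then has unit integral, and

$$
\Phi=C_\infty-G\sigma,\qquad \varepsilon\sigma+G\sigma=C_\infty\ \text{ on }S. \tag{13}
$$

Here $G$ has kernel $-\pi^{-1}\ln|\mathbf r-\mathbf r'|$ in 2D and $1/(2\pi|\mathbf r-\mathbf r'|)$ in 3D. Equation (13) is the Euler–Lagrange equation of a strictly convex problem, so that

$$
C_\infty=\min_{\int\sigma=1}\int_S\big(\varepsilon\sigma^2+\sigma\,G\sigma\big),\qquad
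\frac{\partial C_\infty}{\partial\varepsilon}=\int_S\sigma^2 . \tag{14}
$$

Since $G$ gains one derivative, Eq. (13) shows that $\Phi|_S\in H^1(S)$ and that $\Phi$ is continuous up to the wall.

### B. An exact sum rule

We use the dilation argument of Rellich [11] and evaluate $I=\int_S\sigma\,\mathbf x\cdot\nabla\Phi$ in two ways. Inserting $\sigma=\kappa\Phi$ and integrating by parts gives

$$
2I=\kappa\oint\Phi^2\,\mathbf x\cdot\mathbf n\,ds-(d-1)\,\varepsilon\int_S\sigma^2,
$$

where $\mathbf n$ is the outward normal to $\partial S$ within the wall. Inserting instead $\Phi=C_\infty-G\sigma$ and symmetrizing the double integral gives $2I=1/\pi$ in 2D and $2I=\int\sigma G\sigma$ in 3D. This second step is immediate for smooth densities, and extends to $\sigma$ because $\nabla G$ is bounded on $L^2$. With Eq. (14), we obtain for any shape and any reactivity

$$
\kappa\oint\Phi^2\,\mathbf x\cdot\mathbf n\,ds=
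\begin{cases}1/\pi-\kappa\,\partial_\kappa C_\infty&(d=2),\\ C_\infty-\kappa\,\partial_\kappa C_\infty&(d=3).\end{cases}\tag{15}
$$

For the segment and the disk, $\Phi$ is constant on the edge, and Eq. (11) follows.

### C. A comparison estimate

Let $v$ be continuous, bounded, of finite Dirichlet energy, and twice differentiable off the edge. Assume that $\partial_zv=0$ on the reflecting wall, that $v$ is harmonic outside a fixed ball, and that it carries no flux at infinity. Then, uniformly in $\varepsilon\le1$,

$$
|\nabla^2v|\le\eta\ \text{ and }\ |v-\varepsilon\partial_zv|\le\eta\ \text{ on }S
\quad\Longrightarrow\quad \sup|v|=O(\eta). \tag{16}
$$

To see this, let $\Theta$ be the Neumann potential of two smooth, compactly supported distributions of equal total strength: a nonnegative bulk source, at least $1$ on the ball, and a sink inside $S$. Adding a constant, we may assume $\Theta-\varepsilon\partial_z\Theta\ge1$ on $S$. The function $f=\pm v-\eta\Theta$ is subharmonic and satisfies $\varepsilon\partial_zf\ge f$ on $S$. We multiply $\nabla^2f$ by the positive part $f_+$ and integrate by parts. The edge has zero capacity and $\nabla f=O(r^{-d})$ at infinity, so neither contributes. This gives $\int|\nabla f_+|^2+\kappa\int_Sf_+^2\le0$, hence $|v|\le\eta\Theta$.

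## III. THE LIMIT OF LARGE REACTIVITY: ARBITRARY SHAPES

### A. A scaling argument

We begin with a heuristic picture. Finite reactivity cuts off the divergence (2) at $t\sim\varepsilon$. The edge value of $\Phi=\varepsilon\sigma$ should therefore be of order $h\sqrt\varepsilon$. Likewise $\int\sigma^2\simeq AL$, so that Eq. (14) suggests $C_\infty-C_0\simeq A\,\varepsilon L$.

At higher orders, the curvature of the edge and the variation of $h$ along it modify the boundary layer. We show below that no new boundary layer problem has to be solved, because every correction can be built from primitives of the straight-edge profile.

### B. Boundary layer near a straight edge

Let $\xi=-t$ be the signed distance to the edge along the wall, positive outside $S$, and let $w=\xi+iz=\rho e^{i\theta}$. We use the Wiener–Hopf factor of Ref. [1], in the form

$$
E(y)=\exp\Big[-\frac1\pi\int_0^\infty\frac{y\,\ln(1+k)}{y^2+k^2}\,dk\Big]\qquad(\mathrm{Re}\,y>0). \tag{17}
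$$

The Poisson formula gives $E(ik)E(-ik)=1/(1+|k|)$. Hence $E$ extends analytically to $|\arg y|\le\pi$, with

$$
(1+iy)E(y)=1/E(-y)\qquad(-\pi\le\arg y<0), \tag{18}
$$

and the conjugate relation in the upper half-plane. The substitution $k\to1/k$ in Eq. (17) gives $E(y)=y^{-1/2}E(1/y)$. Differentiating Eq. (17) gives $E'/E=(\pi^{-1}\ln y-y/2)/(1+y^2)$, so that for $|y|<1$

$$
E(y)=\frac{y^{\nu(y)}\,e^{-\mathrm{Ti}_2(y)/\pi}}{(1+y^2)^{1/4}},\qquad
\nu(y)=\frac{\arctan y}{\pi},\qquad \mathrm{Ti}_2(y)=\int_0^y\frac{\arctan q}{q}\,dq. \tag{19}
$$

For $j\ge-1$ we define $W_j=\mathrm{Re}\,F_j$, with

$$
F_j(w)=\frac{(-1)^{j+1}}{2\sqrt\pi}\;\mathrm{f.p.}\!\int_0^\infty e^{-pw}\,p^{-j-3/2}E(\varepsilon p)\,dp . \tag{20}
$$

The integral is taken along the ray $\arg p=-\theta$. Its Hadamard finite part is unambiguous, because the divergent terms carry only half-integer powers of the cutoff, possibly multiplied by logarithms. We need three properties of these functions.

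*Boundary conditions.* Each $F_j$ is holomorphic, real for $w>0$, and satisfies $F_j'=F_{j-1}$. Also $W_j-\varepsilon\partial_zW_j=\mathrm{Re}(F_j-i\varepsilon F_j')$. This combination inserts the factor $1+i\varepsilon p$ in Eq. (20). For $\theta=\pi$, Eq. (18) shows that $(1+i\varepsilon p)E(\varepsilon p)$ is real, while $p^{-j-3/2}dp$ is imaginary. Therefore

$$
\partial_\xi W_j=W_{j-1},\qquad \partial_zW_j=0\ \ (\theta=0),\qquad W_j=\varepsilon\partial_zW_j\ \ (\theta=\pi). \tag{21}
$$

*Behavior at the edge.* Since $E(y)=y^{-1/2}[1+O(y^{-1}\ln y)]$ at infinity, we have

$$
F_{-1}=-\frac{\ln w}{2\sqrt{\pi\varepsilon}}+\text{real constant}+o(1)\qquad(w\to0).
$$

For $j\ge0$, the $W_j$ are thus continuous and of locally finite energy. On the patch, Eq. (21) reads $W_j=-\varepsilon\,\mathrm{Im}F_{j-1}$. Letting $w\to0$ gives

$$
W_0(0)=\tfrac12\sqrt{\pi\varepsilon},\qquad W_j(0)=0\quad(j\ge1). \tag{22}
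$$

The flux profile $\psi(t)=2\partial_zW_0=-2\,\mathrm{Im}F_{-1}(-t+i0)$ is, by Eq. (20), an inverse Laplace transform written on a Hankel contour. Thus

$$
\int_0^\infty e^{-pt}\psi(t)\,dt=\sqrt{\pi/p}\;E(\varepsilon p). \tag{23}
$$

Up to normalization, $\psi$ is the scaling function of Ref. [1].

*Behavior away from the edge.* We insert the expansion of Eq. (19) into Eq. (20). Watson's lemma gives $W_j\sim\sum_m\varepsilon^mW_{j,m}$, where $W_{j,m}$ is the real part of $w^{j+1/2-m}$ times a polynomial of degree at most $m$ in $\ln(w/\varepsilon)$. For $\rho\ge\varepsilon$, uniformly in $\theta$,

$$
D_{j,k}\equiv W_j-\sum_{m=0}^k\varepsilon^mW_{j,m}
=O\Big(\varepsilon^{k+1}\rho^{\,j-k-1/2}\,[1+\ln(\rho/\varepsilon)]^{k+1}\Big), \tag{24}
$$

and this estimate can be differentiated. The $W_{j,m}$ are harmonic and obey the first two relations in Eq. (21). The third becomes

$$
W_{j,0}=0,\qquad W_{j,m}=\partial_zW_{j,m-1}\qquad(\theta=\pi). \tag{25}
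$$

In particular, $W_{j,0}$ is a nonzero multiple of $\mathrm{Re}\,w^{j+1/2}$, and $W_{0,0}=\mathrm{Re}\sqrt w$.

### C. Curved edges

We now adapt the progressing wave expansion of geometrical optics [12]. Let $\nabla_\parallel^2$ be the Laplacian along the wall. Consider an amplitude $a(\mathbf x)$ and a function $W$ that is harmonic in the plane $(\xi,z)$. Since $|\nabla\xi|=1$ near the edge,

$$
\nabla^2(aW)=(2\partial_\xi a+a\nabla_\parallel^2\xi)\,\partial_\xi W+(\nabla_\parallel^2a)\,W .
$$

We call a sequence of amplitudes $(a_j)_{j\ge0}$ *admissible* if

$$
2\partial_\xi a_j+a_j\nabla_\parallel^2\xi=-\nabla_\parallel^2a_{j-1},\qquad a_{-1}=0. \tag{26}
$$

These are linear ordinary differential equations along the normals to the edge. They have smooth solutions in a fixed neighborhood of $\partial S$, and the value of each $a_j$ on $\partial S$ can be prescribed freely. In 2D the $a_j$ are constants. For admissible amplitudes the sum telescopes:

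$$
\nabla^2\sum_{j=0}^Ja_jW_j=(\nabla_\parallel^2a_J)\,W_J. \tag{27}
$$

The same identity holds with $W_j$ replaced by $W_{j,m}$ or by $D_{j,k}$. Because the amplitudes do not depend on $z$, the sum $\sum_ja_jW_j$ satisfies both boundary conditions of Eq. (12) *exactly*. For $\varepsilon=0$, its higher terms correspond to the shadow terms of crack theory [13].

We call a function *flat* if it vanishes with all its derivatives at the edge. We write $u\doteq\sum\dots$ for an asymptotic expansion as $\rho\to0$ that can be differentiated term by term. We shall use the following property of the perfect patch, which Appendix A deduces from known edge regularity results. Suppose that $u$ has locally finite energy, and that $\nabla^2u$, $u|_S$, and $\partial_zu$ on the reflecting wall are smooth and flat. Then

$$
u\doteq\sum_{j\ge0}a_jW_{j,0}\quad\text{for an admissible sequence }(a_j). \tag{28}
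$$

### D. Matching to all orders

We construct harmonic functions $u_m$, with $\partial_zu_m=0$ on the reflecting wall, and admissible sequences $(a_{j,m})_j$ such that

$$
u_0=0,\qquad u_m=\partial_zu_{m-1}\qquad\text{on }S, \tag{29}
$$

$$
u_m\doteq\sum_{l=0}^m\sum_{j\ge0}a_{j,l}\,W_{j,m-l}. \tag{30}
$$

The function $u_0$ is the solution for the perfect patch. For it, Eq. (30) is Eq. (28), with $a_{0,0}=2h$ on the edge. The other $u_m$ will carry no flux at infinity.

Assume the construction is done up to order $m-1$. By Borel's lemma, there is a compactly supported function $v$, smooth off the edge, with

$$
v\doteq\sum_{l<m}\sum_{j\ge0}a_{j,l}W_{j,m-l}.
$$

By Eq. (27), $\nabla^2v$ is flat. On the reflecting wall, $\partial_zv$ is flat. On $S$, Eqs. (25) and (30) show that $\partial_zu_{m-1}-v$ is flat. Let $\tilde u$ be the variational solution, with no flux at infinity, of

$$
\nabla^2\tilde u=-\nabla^2v,\qquad \tilde u=\partial_zu_{m-1}-v\ \text{ on }S,\qquad \partial_z\tilde u=-\partial_zv\ \text{ off }S.
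$$

Equation (28) applies to $\tilde u$ and defines $(a_{j,m})_j$. Then $u_m=v+\tilde u$ satisfies Eqs. (29) and (30).

We carry out this step separately for each power of $L$. By induction, $u_m$ and $a_{j,m}$ are polynomials in $L$ of degree at most $m$, with coefficients independent of $\varepsilon$. For $m\ge1$ we set

$$
P_m=u_m(\infty),\qquad Q_m=\tfrac12\,a_{0,m}|_{\partial S}.
$$

### E. Estimate of the remainder

Let $\chi(\rho)$ be a fixed smooth cutoff, equal to $1$ near the edge and supported where the amplitudes are defined. Note that $\partial_z\chi=0$ on the wall. We define

$$
\Phi_N=\sum_{m=0}^N\varepsilon^mu_m+\chi\sum_{l=0}^N\sum_{j=0}^{N+1}\varepsilon^la_{j,l}\,D_{j,N-l}. \tag{31}
$$

Regrouping the terms gives

$$
\Phi_N=\chi\sum_{l=0}^N\sum_{j=0}^{N+1}\varepsilon^la_{j,l}W_j+\sum_{m=0}^N\varepsilon^mr_m,\qquad
r_m=u_m-\chi\sum_{l=0}^m\sum_{j=0}^{N+1}a_{j,l}W_{j,m-l}. \tag{32}
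$$

By Eq. (30), $r_m=O(\rho^{N-m+5/2})$ up to logarithms. Hence $\Phi_N$ is continuous and has locally finite energy. It satisfies the reflecting condition exactly and carries the same flux at infinity as $\Phi$. Two residuals remain to be bounded.

*Robin condition.* The first sum in Eq. (32) satisfies it exactly. By Eqs. (25) and (29), $r_0=0$ and $r_m=\partial_zr_{m-1}$ on $S$. Therefore, uniformly on $S$,

$$
\Phi_N-\varepsilon\partial_z\Phi_N=-\varepsilon^{N+1}\partial_zr_N=O(\varepsilon^{N+1}L^N).
$$

*Laplace equation.* We apply Eq. (27) to Eq. (31). Terms with derivatives of $\chi$ are supported away from the edge, where Eq. (24) bounds them by $O((\varepsilon L)^{N+1})$. The other terms are $\chi\,\varepsilon^l(\nabla_\parallel^2a_{N+1,l})D_{N+1,N-l}$. For $\rho\ge\varepsilon$ they obey the same bound, because the power of $\rho$ in Eq. (24) is positive. For $\rho\le\varepsilon$, scaling gives $D_{N+1,N-l}=O(\varepsilon^{N+3/2})$.

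The comparison estimate (16) now yields

$$
\sup_{z\ge0}|\Phi-\Phi_N|=O\big((\varepsilon L)^{N+1}\big). \tag{33}
$$

At infinity, this is Eq. (3). On the edge the $r_m$ vanish, and Eq. (22) gives $\Phi_N=\frac12\sqrt{\pi\varepsilon}\sum_l\varepsilon^la_{0,l}$. Using Eq. (33) at order $N+1$, we obtain Eq. (4), uniformly in $s$. This proves the scaling laws conjectured in Ref. [1].

### F. Next-to-leading order

To identify $P_1$ we evaluate $\int\sigma^2$, using $\sigma=\Phi/\varepsilon$ and Eq. (33) with $N=2$. For $t>\sqrt\varepsilon$, Eq. (31) gives $\sigma=\sigma_0+O(\varepsilon Lt^{-3/2})$. For $t<\sqrt\varepsilon$, Eq. (32) gives

$$
\sigma=h\,\psi(t)\,[1+O(\varepsilon L)]+O(\sqrt t+\varepsilon^2L^3),
$$

where $\psi=O(t^{-1/2})$. Consequently

$$
\frac{\partial C_\infty}{\partial\varepsilon}=\int_{t>\sqrt\varepsilon}\sigma_0^2\,dS+A\int_0^{\sqrt\varepsilon}\psi^2dt+O(\sqrt\varepsilon\,L). \tag{34}
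$$

By Eq. (24), $\psi^2-1/t$ is integrable at infinity. Hence there is a number $c$ such that $\int_0^{t}\psi^2=\ln(t/\varepsilon)+c+o(1)$ for $t/\varepsilon\to\infty$. It follows that $\int_0^\infty\psi^2e^{-2\omega t}dt=c-\gamma_e-\ln(2\omega\varepsilon)+o(1)$ as $\omega\to0$. On the other hand, Parseval's formula, Eq. (23) and $|E(ik)|^2=1/(1+|k|)$ give

$$
\int_0^\infty\psi^2e^{-2\omega t}dt=\int_0^\infty\frac{|E(\varepsilon\omega+i\varepsilon k)|^2}{\sqrt{\omega^2+k^2}}\,dk=\ln\frac2{\omega\varepsilon}+o(1). \tag{35}
$$

Thus $c=\ln4+\gamma_e$, and Eq. (34) becomes $\partial_\varepsilon C_\infty=B+A(\ln4\kappa+\gamma_e)+o(1)$. Integrating from $\varepsilon=0$ gives Eq. (5).

For the unit segment, $h=1/(\pi\sqrt2)$, $A=1/\pi^2$ and $B=A\ln2$. For the unit disk, $h=1/(2\pi\sqrt2)$, $A=1/(4\pi)$ and $B=-A\ln2$. These values reproduce the large-reactivity formulas of Ref. [1].

For an ellipse of semi-axes $a_1,a_2$, the perfect flux is $\sigma_0=(2\pi a_1a_2)^{-1}(1-x_1^2/a_1^2-x_2^2/a_2^2)^{-1/2}$. Equation (6) gives $A=1/(4\pi a_1a_2)$ and $B=A\ln[a_1a_2/(a_1+a_2)]$, so that

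$$
C_\infty=C_0+\frac{1}{4\pi\kappa a_1a_2}\Big[\ln\frac{4\kappa a_1a_2}{a_1+a_2}+\gamma_e+1\Big]+O\Big(\frac{\ln^2\kappa}{\kappa^2}\Big). \tag{36}
$$

By Eq. (4), the reaction times from the ends of the two axes are asymptotically in the ratio $\sqrt{a_1/a_2}$.

### G. Erosion of the patch

Fix a number $L'$ and let $\delta=\varepsilon(L-L')/\pi$. The signed distance to $\partial S_\delta$ is $\xi+\delta$, so Eq. (26) is the same for $S$ and $S_\delta$. We repeat Secs. III D and III E with the outer terms $u_m$ defined for $S_\delta$. We keep the profiles $W_j$ attached to the true edge, but expand them in the variable $w+\delta$.

In Eq. (20), this replaces $E(\varepsilon p)$ by $e^{p\delta}E(\varepsilon p)$. With $y=\varepsilon p$, the factor $y^{\nu}$ of Eq. (19) becomes

$$
e^{p\delta}y^{\nu}=\exp\big[\nu\,(\ln p-L')+(L-L')(y/\pi-\nu)\big].
$$

Since $y/\pi-\nu=O(y^3)$, the new coefficients $W_{j,m}$ for $m\le2$ are the old ones with $L$ replaced by $L'$.

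The estimates of Sec. III E change only within a distance $2\delta$ of $\partial S_\delta$. There, up to logarithms, $D_{N+1,k}=O(\varepsilon^{N+3/2})$. On the strip $S\setminus S_\delta$, the Robin residual is $\sum_m\varepsilon^mr_m=O(\varepsilon^{N+5/2})$, again up to logarithms. Both are negligible, and all constants are uniform in small $\delta$ (Appendix A). With $N=2$ we obtain

$$
C_\infty=C_0(S_\delta)+\varepsilon P_1(S_\delta;L')+\varepsilon^2P_2(S_\delta;L')+O(\varepsilon^3L^3).
$$

The coefficient $P_2(S_\delta;L')$ is bounded. For $L'=-(\ln4+\gamma_e+1)$, Eq. (5) gives $P_1(S_\delta;L')=B(S_\delta)$, which proves Eq. (7).

## IV. HIGHER ORDERS FOR THE SEGMENT AND THE DISK

For these two shapes the matching can be done algebraically. We follow the strategy introduced by Volin [14] for Bethe ansatz equations, which matches a resolvent to a Wiener–Hopf solution in Laplace space. The effective radius plays the role of the running coupling used in that context [15].

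### A. Reduction to a planar problem

In 2D we set $\mu(x)=\sigma(x)$. In 3D we use the projection $\mu(x)=\int\sigma(x,x_2)\,dx_2$, whose Fourier transform $\tilde\mu(k)$ equals the radial Fourier transform of $\sigma$. The functional in Eq. (14) then becomes

$$
\frac1{2\pi}\int_0^\infty(1+\varepsilon k)\,|\tilde\mu(k)|^2dk .
$$

By Abel inversion, every smooth even function supported in $(-1,1)$ is the projection of a smooth radial function supported in the disk. The minimizer therefore satisfies

$$
\mu+\varepsilon\,(-\partial_x^2)^{1/2}\mu=2C_\infty\qquad(|x|<1,\ d=3), \tag{37}
$$

which is Prandtl's equation for a rectangular wing [7].

Let $X=x+iz$, $f(X)=\pi^{-1}\int\mu(x')\ln(X-x')\,dx'$ and $g=f'$. On the upper side of $(-1,1)$, Eqs. (13) and (37) read

$$
\mathrm{Re}(f-i\varepsilon f')=-C_\infty\quad(d=2),\qquad \mathrm{Im}(g-i\varepsilon g')=-2C_\infty\quad(d=3). \tag{38}
$$

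We work with $\hat\mu(p)=\int\mu\,e^{px}dx$, in terms of which $g=\pi^{-1}\int_0^\infty e^{-pX}\hat\mu\,dp$. Multiplication by $y=\varepsilon p$ corresponds to $-\varepsilon\partial_X$.

### B. Solution in the interior of the patch

Let $\alpha=(d-1)/2$. Consider the probability density on $(-b,b)$ proportional to $(b-x)^{\alpha-1-\nu}(b+x)^{\alpha-1+\nu}$, where $b$ is for now a free parameter. With $\ell=\ln[(X+b)/(X-b)]$, its transforms $\hat\mu$ and $g$ are

$$
M=e^{bp}\,{}_1F_1(\alpha-\nu;2\alpha;-2bp),\qquad
g_\nu=\begin{cases}e^{\nu\ell}\big/\big(\pi\sqrt{X^2-b^2}\big)&(d=2),\\ (e^{\nu\ell}-1)/(2\pi\nu b)&(d=3).\end{cases}\tag{39}
$$

We take the ansatz

$$
\hat\mu=\Pi\,M,\qquad \Pi=1+\sum_{k\ge1}\big(c_{2k}\,y^{2k}+c_{2k+1}\,y^{2k+1}R\big),\qquad R=\frac{(p\partial_p+\alpha)M}{bp\,M}. \tag{40}
$$

The derivative is taken at fixed $\nu$, after which we substitute $\nu=\nu(y)$ from Eq. (19). Equation (40) is understood as a formal series in $\varepsilon$ at fixed $p$, with real $c_k$ and $b=1+O(\varepsilon L)$. It satisfies $\hat\mu(0)=1$. It is even in $p$, because $M$ is invariant under $(p,\nu)\to(-p,-\nu)$.

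This ansatz solves Eq. (38) to all orders, for any $c_k$. Indeed, the operator $1-i\varepsilon\partial_X$ corresponds to

$$
1+iy=\sqrt{1+y^2}\;e^{i\pi\nu(y)}.
$$

Hence $g-i\varepsilon g'$ is obtained by applying real power series in $\varepsilon\partial_X$ to the Taylor coefficients in $\nu$ of $e^{i\pi\nu}g_\nu$ and of $e^{i\pi\nu}[\alpha g_\nu-(Xg_\nu)']$. On the upper side of the cut, $e^{i\pi\nu}e^{\nu\ell}$ is real.

*3D case.* We have $\mathrm{Im}(e^{i\pi\nu}g_\nu)=-\sin(\pi\nu)/(2\pi\nu b)$, which does not depend on $x$. Every term containing a power of $y$ therefore drops out. Only $\nu=0$ and $\Pi=1$ contribute, and Eq. (38) holds with $C_\infty=1/(4b)$.

*2D case.* Here $e^{i\pi\nu}g_\nu$ is imaginary on the cut, so the real part of its primitive is constant. The same reasoning leaves the logarithmic potential at $\nu=0$, and $C_\infty=\pi^{-1}\ln(2/b)$.

In both cases, $b$ is the effective radius.

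### C. Matching at the edge

For large $p$, the Kummer function has the expansion

$$
M\sim\frac{\Gamma(2\alpha)}{\Gamma(\alpha+\nu)}\,e^{bp}(2bp)^{\nu-\alpha}\,U,\qquad
U={}_2F_0\Big(\alpha-\nu,\,1-\alpha-\nu;\,;\,\frac\tau y\Big),
$$

where $\tau=\varepsilon/(2b)=\pi/(2Y)$. By Eq. (19), the factor $p^\nu$ contains exactly the logarithms of $p$ that appear in $E(y)$. We can thus write

$$
\hat\mu\sim\frac{\Gamma(2\alpha)}{\Gamma(\alpha)}\,\frac{e^p\,E(y)}{(2bp)^\alpha}\;e^{Z},\qquad Z=H(y)+\ln U+\ln\Pi, \tag{41}
$$

where $H=\sum_{k\ge1}H_ky^k$ is the ordinary power series

$$
H=\frac{b-1}{\varepsilon}\,y-\nu\ln\tau+\frac{\ln(1+y^2)}4+\frac{\mathrm{Ti}_2(y)}\pi+\ln\frac{\Gamma(\alpha)}{\Gamma(\alpha+\nu)} . \tag{42}
$$

The edge profiles of finite energy have transforms $p^{-\alpha-j}E(y)$ with $j\ge0$. The matching condition is therefore

$$
Z\ \text{ contains no positive power of }y. \tag{43}
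$$

At order $\tau^0$, this says that $e^{-H}=1+\sum_{k\ge2}c_ky^k$. It gives $H_1=0$ and fixes the $c_k$. At each further order in $\tau$, Eq. (43) is a triangular linear system for the corrections to $H_1,c_2,c_3,\dots$, with unit diagonal. It thus determines $H_1$ as a series in $\tau$, with coefficients polynomial in $\Lambda$.

On the other hand, $\Lambda=-\ln\tau-\Gamma'(\alpha)/\Gamma(\alpha)$, so that the linear term of Eq. (42) reads

$$
\pi\kappa=Y+\Lambda+1-\pi H_1 . \tag{44}
$$

This determines $b$ to all orders. Appendix B proves that the resulting series is the asymptotic expansion of the true effective radius. Appendix C calculates $H_1$ through order $\tau^3$, which gives Eqs. (9) and (10).

Equation (9) can be solved by iteration. Let $K=\pi\kappa$, and let $\lambda$ be the value of $\Lambda$ at $b=1$. Up to terms $O(\lambda^4/K^4)$,

$$
\pi C_\infty=\ln2+\frac{\lambda+1}K+\frac{\lambda^2}{2K^2}+\frac{\frac13\lambda^3-\frac12\lambda^2+\frac13+k_2(\lambda)}{K^3}\qquad(d=2), \tag{45}
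$$

$$
4C_\infty=1+\frac{\lambda+1}K+\frac{\lambda^2+\lambda+\frac12}{K^2}+\frac{\lambda^3+\frac12\lambda^2+\frac12\lambda+\frac14+\frac{\pi^2}{12}}{K^3}\qquad(d=3). \tag{46}
$$

The first two terms of each line are those of Ref. [1].

By Eq. (14), $C_\infty$ is concave in $\varepsilon$. Its derivative is therefore bracketed by difference quotients, and its complete expansion can be differentiated term by term. Equation (11) then gives the edge time through relative order $\kappa^{-4}$. Its expansion begins with

$$
\frac{\langle T\rangle_e}{V}=\frac1{(d-1)\sqrt{2\pi\kappa}}\Big[1+\frac{(d-1)(\lambda+1)-1}{2\pi\kappa}+O\Big(\frac{\lambda^2}{\kappa^2}\Big)\Big]. \tag{47}
$$

## V. COMPARISON WITH EXISTING APPROXIMATIONS

The constant flux approximation [16] amounts to using a uniform $\sigma$ in Eq. (14). It gives an upper bound on $C_\infty$, which does not tend to $C_0$ as $\kappa\to\infty$. The sigmoidal approximation [2,8] reads $C_\infty\simeq C_0+1/(\kappa|S|)$ and is a lower bound [8].

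The sigmoidal formula has the correct limit and is accurate for $C_\infty$ itself. Equation (5) shows, however, that it underestimates the delay $C_\infty-C_0$ by a factor asymptotic to $A|S|\ln\kappa$. Since $h>0$, this factor diverges for every smooth patch. For ellipses, $A|S|=1/4$ whatever the eccentricity. By contrast, Eq. (7) gives the delay with a relative error $O(1/(\kappa\ln\kappa))$, and it requires only the solution for one perfect patch.

## VI. CONCLUSION

We have established the complete large-reactivity expansion of the mean reaction time for flat patches of any smooth shape, uniformly in the starting point. The anomalous $\kappa^{-1/2}$ law holds at every point of the edge, with a prefactor set by the local singularity of the perfect flux. The logarithmic corrections up to second order describe an erosion of the patch by a width that does not depend on its shape. For the segment and the disk, all orders follow from an algebraic recursion, and an exact sum rule converts them into edge times.

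The expansions are asymptotic, and we make no claim about their convergence. The explicit coefficients have been checked analytically against the sum rule (Appendix C), but not numerically. Patches with corners and finite-volume corrections due to the curvature of the wall [3] are not covered by our proofs.

## APPENDIX A: THE PERFECT PATCH NEAR ITS EDGE

We use the following known result. Let $u$ be even in $z$, of locally finite energy, and zero on $S$. Suppose that, off $S$, $\nabla^2u$ equals a smooth function that is flat at the edge. Then

$$
u\doteq\sum_{k\ge0}\rho^{k+1/2}\varphi_k(s,\theta), \tag{A1}
$$

with smooth $\varphi_k$. This is a special case of the crack-edge asymptotics of Costabel, Dauge and Duduchava [17] and of the Schauder estimates in slit domains of De Silva and Savin (Sec. 3 and Proposition 5.1 of Ref. [18]). The constants in these estimates depend on the edge only through bounds on finitely many derivatives of its local parametrizations. They are therefore uniform over the family $S_\delta$ for small $\delta$.

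Now let $u$ satisfy the assumptions of Eq. (28). Its boundary data are flat, so they extend by zero to smooth functions on the whole wall. By Borel's lemma there is a smooth flat function with these Dirichlet and Neumann data, whose Laplacian agrees with $\nabla^2u$ to infinite order on the wall. We subtract it and reflect evenly, which gives Eq. (A1).

The series (A1) formally solves the homogeneous problem. Its first nonzero term must then be harmonic in $(\xi,z)$ and satisfy the Neumann condition at $\theta=0$. It therefore equals $c(s)W_{k,0}$ for some smooth $c$. Take the admissible sequence whose edge values are $c(s)$ for $j=k$ and zero otherwise, and subtract the corresponding series $\sum_ja_jW_{j,0}$. What remains is a formal solution that starts at a higher order. Iterating proves Eq. (28).

Finally, we check that $h>0$. In 2D, the leading term of $u_0\ge0$ cannot change sign, which forces $k=0$. In 3D, take a disk in the reflecting wall that is tangent to $\partial S$ at $s$. Apply the Kelvin inversion preserving its rim to the perfect solution for this disk. The resulting function is positive and harmonic. It vanishes at infinity and on the wall outside the disk, satisfies the Neumann condition on the punctured disk, and grows as $\rho^{1/2}$ from the rim. A small multiple of it lies below $u_0$ on a small hemisphere about the center, and hence everywhere outside that hemisphere. Therefore $h(s)>0$.

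## APPENDIX B: JUSTIFICATION OF THE MATCHING CONDITION

Write the formal solution of Sec. IV as $g=\sum_m\varepsilon^mg_m$, and let $C^{(N)}$ be the formal series for $C_\infty$ truncated at order $N$. Powers of $L$ are omitted from the error terms in this Appendix.

Near $w=X-1=0$, each $g_m$ has a convergent expansion in terms $w^{\alpha-1+k}\ln^lw$. We apply Watson's lemma to the loop integral $\hat\mu_m=(2i)^{-1}\oint e^{pX}g_m\,dX$. It shows that the large-$p$ expansion of $\hat\mu_m$ determines all these terms except those that are analytic at $w=0$. Condition (43) states that, order by order in $\varepsilon$,

$$
e^{-p}\hat\mu\sim\sum_{j,l\ge0}\varepsilon^lA_{j,l}\,p^{-\alpha-j}E(\varepsilon p), \tag{B1}
$$

where the $A_{j,l}$ are real polynomials in $L$.

### 1. 2D case

The loop transform of $F_j'$ is a constant multiple of $p^{-1/2-j}E(\varepsilon p)$. By Eq. (B1), the coefficients $u_m$ of the formal series $C_\infty+\mathrm{Re}f$ thus satisfy Eq. (30) up to an additive constant. This constant vanishes by Eqs. (25) and (29). The estimate of Sec. III E then applies, and $C_\infty-C^{(N)}=O(\varepsilon^{N+1})$.

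### 2. 3D case

Let $J_{-1}(w)=\int_0^\infty e^{-pw}E(\varepsilon p)\,dp$, and let $J_0,J_1,\dots$ be its successive primitives vanishing at $w=1$. They are real for $w>0$. Since $J_{-1}=O(|w|^{-1/2})$ at the origin, the $J_j$ with $j\ge0$ are continuous there. Equation (18) gives $\mathrm{Im}(J_{-1}-i\varepsilon J_{-1}')=0$ on the cut. Hence $\mathrm{Im}(J_j-i\varepsilon J_j')$ is a polynomial of degree at most $j$ on the cut.

Away from the origin, $J_j\sim\sum_m\varepsilon^mJ_{j,m}$. The loop transform of this series is the expansion of $\pi(-p)^{-1-j}E(\varepsilon p)$. By Eq. (B1), there are thus real constants $a_{j,l}$ such that

$$
r_m=g_m-\chi\sum_{l\le m}\sum_{j\le N+1}a_{j,l}J_{j,m-l}
$$

is continuously differentiable up to $w=0$ for $m\le N$. We set

$$
\varphi_N=-\mathrm{Im}\Big[\sum_{m\le N}\varepsilon^mr_m+\chi\sum_{l\le N}\sum_{j\le N+1}\varepsilon^la_{j,l}J_j\Big],
$$

with the mirror-image modification near $X=-1$. This function vanishes on the wall for $|x|\ge1$ and behaves as $z/(\pi r^2)$ at infinity. Its Laplacian is supported where $\nabla\chi\neq0$ and is $O(\varepsilon^{N+1})$.

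Consider the residual $\varphi_N-\varepsilon\partial_z\varphi_N-2C^{(N)}$ on $(-1,1)$. Near an end point, it consists of bounded terms coming from the $r_m$, plus a polynomial of fixed degree. The coefficients of this polynomial have expansions in $\varepsilon$, since they can be read off at fixed interior points. The residual therefore has an expansion that is uniform on the whole interval. By Sec. IV B, its terms of order at most $N$ vanish at every interior point, so it is uniformly $O(\varepsilon^{N+1})$.

Let $\varphi$ be the harmonic extension of the exact $\mu$. It satisfies $\varphi-\varepsilon\partial_z\varphi=2C_\infty$ on $(-1,1)$ and has the same far field as $\varphi_N$. We apply the maximum principle, using as a barrier a constant plus the half-plane Dirichlet potential of a fixed source. This gives $\varphi_N-(C^{(N)}/C_\infty)\varphi=O(\varepsilon^{N+1})$. Outside a fixed disk this difference is harmonic and vanishes on the wall, so its dipole coefficient obeys the same bound. Hence $1-C^{(N)}/C_\infty=O(\varepsilon^{N+1})$.

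## APPENDIX C: CALCULATION OF $k_2$ AND $k_3$

Let $\beta=\alpha(1-\alpha)$, which equals $1/4$ in 2D and $0$ in 3D. We write

$$
\ln U=\sum_{k\ge0}\frac{v_k}{k+1}\Big(\frac\tau y\Big)^{k+1},\qquad\text{so that}\qquad
R=1+\frac{2\nu\tau}y-2\sum_{k\ge0}v_k\Big(\frac\tau y\Big)^{k+2}.
$$

The differential equation of ${}_2F_0$ gives $v_0=\beta-\nu+\nu^2$ and

$$
v_k=(k+1-2\nu)v_{k-1}+\sum_{i+j=k-2}v_iv_j .
$$

Thus

$$
\begin{aligned}
v_1&=2\,[\beta-(1+\beta)\nu+2\nu^2-\nu^3],\\
v_2&=6\beta+\beta^2-(6+12\beta)\nu+(17+6\beta)\nu^2-16\nu^3+5\nu^4 .
\end{aligned}
$$

We insert $\pi\nu=y-y^3/3+\dots$ and denote the coefficient of $y^k$ by $[y^k]$. This gives

$$
\begin{aligned}
[y]\ln U&=\frac\tau{\pi^2}+\Big(\frac{1+\beta}{3\pi}-\frac1{\pi^3}\Big)\tau^2+\Big(\frac5{3\pi^4}-\frac{34+12\beta}{9\pi^2}\Big)\tau^3+O(\tau^4),\\
[y]\ln\Pi&=c_3\Big(-2\beta\tau^2+\frac{4(1+\beta)}\pi\tau^3\Big)+O(\tau^4),\\
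[y^3]\ln U&=-\frac{2\tau}{3\pi^2}+O(\tau^2),\qquad
[y^3]\ln\Pi=c_3\Big(1+\frac{2\tau}\pi\Big)+O(\tau^2).
\end{aligned}
$$

From Eq. (42),

$$
\Omega\equiv\pi^3H_3=-\frac{\pi^2\Lambda}3-\frac{\pi^2}9+\begin{cases}7\zeta(3)/3&(d=2),\\ \zeta(3)/3&(d=3).\end{cases}
$$

The condition $[y^3]Z=0$ gives

$$
c_3=-H_3+\Big(\frac{2H_3}\pi+\frac2{3\pi^2}\Big)\tau+O(\tau^2).
$$

With $\tau=\pi/(2Y)$, the condition $[y]Z=0$ then gives $-\pi H_1=1/(2Y)+k_2/Y^2+k_3/Y^3+\dots$, where

$$
k_2=\frac14\Big[\frac{(1+\beta)\pi^2}3-1+2\beta\Omega\Big],\qquad
k_3=\frac18\Big[\frac53-\frac{(34+24\beta)\pi^2}9-(4+8\beta)\Omega\Big]. \tag{C1}
$$

These are the values (10). The next coefficient depends on $\Lambda$ only through $H_3$, $H_2H_3$ and $H_5$. Each of these is at most linear in $\Lambda$, which gives the remainder stated in Eq. (9).

The sum rule provides an independent check. By Eq. (41), the amplitude of the leading edge profile is proportional to $b^{-\alpha}e^{Z_0}$, with $Z_0=[y^0]Z$. Equation (11) thus requires $2Z_0=-\ln(dK/dY)$. To calculate $Z_0$ directly we need the terms $(84+64\beta)\nu^2+64\nu^4$ of $v_3$, and

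$$
[y^0]\ln\Pi=c_3\Big(-4\beta\tau^3+\frac{12+24\beta}{\pi}\tau^4\Big)+O(\tau^5).
$$

The result is

$$
2Z_0=-\frac1Y+\frac1{Y^2}+\frac{\frac16(1+2\beta)\pi^2-\frac43+\beta\Omega}{Y^3}+\frac{2-\frac1{12}(21+20\beta)\pi^2-(\frac32+4\beta)\Omega}{Y^4}+\dots
$$

Differentiating Eq. (9), with Eq. (C1) and $d\Lambda/dY=1/Y$, gives the same four terms for $-\ln(dK/dY)$.
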